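\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}

\begin{document}

\title[Gauge invariant uniqueness for labelled graphs]
{A short proof of gauge invariant uniqueness for labelled graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the gauge invariant uniqueness theorem, in
its corrected form, for arbitrary weakly left-resolving labelled spaces.
Adding one letter to a finite part of the alphabet makes the range
projections sum to the identity, and injectivity on the fixed point algebra
then follows from a single matrix inequality. The argument also determines
the faithful representations of the algebras originally defined by Bates
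and Pask.

\vspace{3mm} \noindent{\sc keywords:} $C^*$-algebras, labelled space, gauge
action, uniqueness theorem.

\vspace{3mm} \noindent{\sc MSC (2020):} 46L05, 46L55.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Our aim in this note is to simplify the proof of the gauge
invariant uniqueness theorem for the $C^*$-algebras of labelled spaces
introduced by Bates and Pask (see \cite{bp}). Such an algebra is generated
by partial isometries $s_a$, indexed by the labels of a graph, and
projections $p_A$, indexed by a collection $\mathcal{C}$ of sets of
vertices. The assertion of \cite[Theorem 5.3]{bp} is that a representation
is faithful if it respects the gauge action and is nonzero on each $p_A$
with $A\neq\emptyset$.

In that generality the assertion is false. The error was found by Gow (see
\cite[Remark 2.5]{bpw}). Bates, Pask and Willis repaired the proof for
set-finite labelled spaces in which $\mathcal{C}$ is closed under relative
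complements (see \cite[Theorem 2.7]{bpw}). As in \cite{bp}, one shows that
the fixed point algebra is AF and then analyses the minimal projections of
its finite dimensional subalgebras. Bates, Carlsen and Pask obtained a
theorem for all weakly left-resolving labelled spaces after amending one of
the defining relations (see \cite[Corollary 3.10 and Appendix A]{bcp}).
They construct a $C^*$-correspondence, compute its Katsura ideal, identify
its covariant representations and apply \cite[Theorem 6.4]{kat}. There is a
version for Boolean dynamical systems in \cite[Theorem 6.1]{ck}, and a
recent proof of the algebraic analogue in \cite[Theorem 4.2]{gnn}.

The shortest complete route that we know combines the reduction in
\cite{bcp} with Kakariadis' proof of Katsura's theorem (see \cite{kak}, and
also \cite{fr}). That proof writes the fixed point algebra as an inductive
limit of $C^*$-subalgebras, takes the first one which meets the kernel, and
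reaches a contradiction using an approximate identity of compact operators.
The proof below needs no Hilbert modules, approximate identities, inductive
limits or AF structure. Given a finite set $F$ of labels, we treat
$1-\sum_{a\in F}s_as_a^*$ as the partial isometry of one more letter. The
words of length $n$ in the enlarged alphabet then form a finite row $R$
with $RR^*=1$. If $x$ is a polynomial of degree zero in the generators and
$F,n$ are large, then $R^*xR$ has its entries in a commutative algebra,
where norms can be read off. Sinks and infinite emitters require no
separate treatment.

The ingredients have precedents. The map $x\mapsto(s_\mu^*xs_\nu)_{\mu,\nu}$
is a standard tool for the algebras of Cuntz \cite{c} and of Cuntz and
Krieger, where the range projections already sum to $1$ (see \cite{bg} for
instance). Compression by generators also drives the induction in
\cite{kak}, and the extra letter serves a purpose like that of the tails in
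\cite{bprs}. Faithfulness criteria in terms of gap projections are familiar
from Toeplitz and relative algebras (cf.\ \cite{fowr,ck}), and the final
averaging step is the usual one (see \cite{c,ahr}).

In section \ref{LS} we fix our terminology. In section \ref{CLS} we give
the original and the amended relations, and show by example why a
correction is needed. In section \ref{GIUT} we prove a necessary and
sufficient condition for faithfulness which is valid for either set of
relations, and deduce the corrected theorem for every weakly left-resolving
labelled space. In section \ref{App} we return to the statements in
\cite{bp,bpw,bcp}.

\section{Labelled spaces} \label{LS}

\noindent Let $E=(E^0,E^1,r,s)$ be a directed graph and
$\pi:E^1\to\mathcal{A}$ a labelling of its edges, which we take to be onto.
If $A\subseteq E^0$ and the word $\alpha$ labels some path, then
$r(A,\alpha)$ denotes the set of ranges of the paths which start in $A$ and
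are labelled $\alpha$. We put $r(\alpha)=r(E^0,\alpha)$ and
$L^1_A=\{a\in\mathcal{A}:r(A,a)\neq\emptyset\}$.

\begin{dfn}
The triple $(E,\pi,\mathcal{C})$ is a \emph{labelled space} if
$\mathcal{C}\subseteq2^{E^0}$ contains $\emptyset$ and every $r(\alpha)$,
and is closed under finite unions, finite intersections and the maps
$r(\,\cdot\,,\alpha)$. It is \emph{weakly left-resolving} if these maps
preserve finite intersections in $\mathcal{C}$, \emph{normal} if
$\mathcal{C}$ is closed under relative complements, and \emph{set-finite}
if $L^1_A$ is finite for each $A\in\mathcal{C}$.
\end{dfn}

\noindent Throughout, $(E,\pi,\mathcal{C})$ is a weakly left-resolving
labelled space. To make up for missing complements we use nested pairs of
sets, an idea taken from \cite[Appendix A]{bcp}.

\begin{dfn}
For $B\subseteq A$ in $\mathcal{C}$ let
$L_{A,B}=\{a\in\mathcal{A}:r(A,a)\neq r(B,a)\}$. The pair $(A,B)$ is
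\emph{regular} if $L_{A,B}$ is finite and $L_{A',B'}\neq\emptyset$ for all
$A',B'\in\mathcal{C}$ with $B\subseteq B'\subsetneq A'\subseteq A$.
\end{dfn}

\begin{rmk} \label{normal}
In a normal space $r(A,a)$ is the disjoint union of $r(B,a)$ and
$r(A\setminus B,a)$, so $L_{A,B}=L^1_{A\setminus B}$. Hence $(A,B)$ is
regular precisely when $L^1_{A\setminus B}$ is finite and $A\setminus B$
contains no nonempty member of $\mathcal{C}$ consisting of sinks.
\end{rmk}

\section{$C^*$-algebras of labelled spaces} \label{CLS}

\begin{dfn} \label{rels}
A \emph{Toeplitz family} consists of partial isometries
$\{s_a:a\in\mathcal{A}\}$ and projections $\{p_A:A\in\mathcal{C}\}$ in a
$C^*$-algebra such that, for all $A,B\in\mathcal{C}$ and
$a,b\in\mathcal{A}$,
\begin{itemize}
\item[(i)] $p_\emptyset=0$, $p_Ap_B=p_{A\cap B}$ and
$p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item[(ii)] $p_As_a=s_ap_{r(A,a)}$;
\item[(iii)] $s_a^*s_b=\delta_{a,b}\,p_{r(a)}$.
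\end{itemize}
It is a \emph{representation} in the sense of \cite[Definition 4.1]{bp} if
also
\begin{itemize}
\item[(iv)] $p_A=\sum_{a\in L^1_A}s_ap_{r(A,a)}s_a^*$ whenever
$0<|L^1_A|<\infty$.
\end{itemize}
We call a Toeplitz family \emph{covariant} if it satisfies
\begin{itemize}
\item[(iv$'$)]
$p_A-p_B=\sum_{a\in L_{A,B}}s_a(p_{r(A,a)}-p_{r(B,a)})s_a^*$ whenever
$(A,B)$ is regular.
\end{itemize}
\end{dfn}

\noindent We write $C^*(E,\pi,\mathcal{C})$ for the universal $C^*$-algebra
for representations, and $\mathcal{O}(E,\pi,\mathcal{C})$ for the universal
$C^*$-algebra for covariant families. Both exist because the generators
have norm at most one. Relation (iv$'$) is our form of the amendment made
in \cite{bcp}. For normal spaces it is equivalent to
\cite[Definition 2.1 (iv)]{bcp} by Remark \ref{normal}; for the general
case see Remark \ref{cp}.

A \emph{gauge action} on the $C^*$-algebra $C^*(s,p)$ generated by a
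Toeplitz family is a strongly continuous action $\gamma$ of $\mathbf{T}$
with $\gamma_z(s_a)=zs_a$ and $\gamma_z(p_A)=p_A$. Both universal algebras
have one, since replacing every $s_a$ by $zs_a$ preserves the relations.

Fix a Toeplitz family. We write $1$ for an adjoined unit, and extend
homomorphisms unitally. For any word $\alpha=a_1\ldots a_k$ put
$s_\alpha=s_{a_1}\cdots s_{a_k}$, the empty word giving $1$. Let $D$ be the
commutative $*$-algebra spanned by the $p_A$, so that $Ds_a\subseteq s_aD$
by (ii). A \emph{difference} is a projection $e=p_A-p_B$ with
$B\subseteq A$ in $\mathcal{C}$. By (ii) and (iii),
\begin{equation} \label{compress}
(es_a)^*(es_a)=s_a^*es_a=p_{r(A,a)}-p_{r(B,a)} .
\end{equation}
Thus $s_a^*es_a$ is again a difference, and $es_a=0$ for
$a\notin L_{A,B}$. For finite $F\subseteq\mathcal{A}$ let
\[
g_F=1-\sum_{a\in F}s_as_a^* .
\]
By (iii) this is a projection, with $g_Fs_a=0$ for $a\in F$ and
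$g_Fs_a=s_a$ for $a\notin F$. It commutes with $D$, because each
$p_As_as_a^*=s_ap_{r(A,a)}s_a^*$ is self-adjoint. In this notation the
equation in (iv$'$) reads $(p_A-p_B)g_{L_{A,B}}=0$.

\begin{lem} \label{span}
Let $\{s_a,p_A\}$ be a Toeplitz family.
\begin{itemize}
\item[(a)] Every finite subset of $D$ lies in the span of finitely many
mutually orthogonal differences.
\item[(b)] The elements $s_\alpha ds_\beta^*$, where $d\in D$ and
$\alpha,\beta$ are possibly empty words over $\mathcal{A}$, span a dense
subspace of $C^*(s,p)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Given $A_1,\ldots,A_m\in\mathcal{C}$, the projections
\[
e_I=\prod_{i\in I}p_{A_i}\prod_{i\notin I}(1-p_{A_i}),
\qquad\emptyset\neq I\subseteq\{1,\ldots,m\},
\]
are mutually orthogonal and $p_{A_i}=\sum_{I\ni i}e_I$. By (i) we have
$e_I=p_A-p_{A\cap B}$, where $A=\bigcap_{i\in I}A_i$ and
$B=\bigcup_{i\notin I}A_i$.

(b) The span contains $p_A$, $s_a=s_ap_{r(a)}$ and $s_a^*$. It is stable
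under left multiplication by these elements, since $Ds_a\subseteq s_aD$,
$s_a^*D\subseteq Ds_a^*$ and $s_a^*s_b\in D$.
\end{proof}

\noindent The statement of \cite[Theorem 5.3]{bp} can fail in two ways
(cf.\ \cite[Remark 2.5]{bpw}, \cite[Appendix A]{bcp}). The first example
shows that the projections must be assumed distinct, and not just nonzero.
The second shows that even then (iv) is too weak. Neither is used in the
proofs.

\begin{examples} \label{counter}
\begin{itemize}
\item[(a)] Let $E$ consist of two vertices $u,v$ with a loop labelled $a$
at each, and let $\mathcal{C}=\{\emptyset,\{u\},E^0\}$. In $C(\mathbf{T})$
take $S_a(z)=z$ and $P_{\{u\}}=P_{E^0}=1$. This is a representation, and
rotation provides a gauge action. The induced homomorphism on
$C^*(E,\pi,\mathcal{C})$ annihilates $p_{E^0}-p_{\{u\}}$. This element is
nonzero, since changing $P_{\{u\}}$ to $0$ gives another representation.

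\item[(b)] Let $E$ have vertices $u,v$, an edge $a$ from $u$ to $v$ and
countably infinitely many loops at $v$. Label each edge by itself and let
$\mathcal{C}=\{\emptyset,\{v\},E^0\}$, so that (iv) is vacuous. The
generators of the graph algebra $C^*(E)$ give a representation with a gauge
action, in which $0\neq P_{\{v\}}\neq P_{E^0}$ and
$P_{E^0}-P_{\{v\}}=S_aS_a^*$. This equation fails in
$C^*(E,\pi,\mathcal{C})$, as one sees by sending $p_{E^0}$ to
$1\in\mathbf{C}$ and all other generators to $0$.
\end{itemize}
\end{examples}

\section{Gauge Invariant Uniqueness Theorem} \label{GIUT}

\noindent The main argument uses neither (iv) nor (iv$'$).

\begin{thm} \label{criterion}
Let $\{s_a,p_A\}$ be a Toeplitz family with a gauge action $\gamma$. A
homomorphism $\psi$ from $C^*(s,p)$ to a $C^*$-algebra is injective if and
only if $\ker\psi$ is $\gamma$-invariant and contains no nonzero projection
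$eg_F$, where $e$ is a difference and $F\subseteq\mathcal{A}$ is finite
(possibly empty).
\end{thm}

\begin{proof}
The conditions are clearly necessary, so suppose that they hold. Let $x$ be
a finite sum of terms $s_\alpha ds_\beta^*$ with $d\in D$ and
$|\alpha|=|\beta|$. We claim that $\|\psi(x)\|=\|x\|$. Choose a finite set
$F\subseteq\mathcal{A}$ containing all the letters of these words, and
$n\ge1$ bounding their lengths. Put $g=g_F$, and consider the commutative
$*$-algebra $D_F=D+Dg$.

We first check that $\psi$ is isometric on $D_F$. By Lemma \ref{span} (a),
each element of $D_F$ is a linear combination of mutually orthogonal
projections of the form $eg$ or $e(1-g)$, with $e$ a difference. So it is
enough to see that such a projection is zero if it lies in $\ker\psi$. For
$eg$ this is the hypothesis. If $e(1-g)\in\ker\psi$, then for $a\in F$ the
difference $s_a^*es_a=s_a^*e(1-g)s_a$ lies in $\ker\psi$, and so is zero by
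the hypothesis for $g_\emptyset=1$. Hence $es_a=0$ for $a\in F$, and
$e(1-g)=0$. Thus $\psi$ is isometric on $D_F$ and on its closure. It is
then injective, and therefore isometric, on each matrix algebra over
$\overline{D_F}$.

Now take a new letter $\omega$, and put $s_\omega=g$ and
$G=F\cup\{\omega\}$. Then $\sum_{i\in G}s_is_i^*=1$, so the row
$R=(s_\mu)_{\mu\in G^n}$ satisfies $RR^*=1$. For $i,j\in G$ and $a\in F$ we
have
\begin{equation} \label{stable}
s_i^*s_a\in D_F\quad\text{and}\quad s_i^*D_Fs_j\subseteq D_F .
\end{equation}
Indeed $s_i^*s_a=\delta_{i,a}\,p_{r(a)}$, while $s_i^*(d+d'g)s_j$ equals
$s_i^*ds_i\in D$ if $i=j\in F$, equals $(d+d')g$ if $i=j=\omega$, and is
zero otherwise. Given a term $s_\alpha ds_\beta^*$ of $x$ and
$\mu,\nu\in G^n$, write $\mu=\mu'\mu''$ and $\nu=\nu'\nu''$ with
$|\mu'|=|\nu'|=|\alpha|$. By (\ref{stable}) both $s_{\mu'}^*s_\alpha$ and
$s_\beta^*s_{\nu'}$ lie in $D_F\cup\{1\}$, and by (\ref{stable}) again
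\[
s_\mu^*(s_\alpha ds_\beta^*)s_\nu
=s_{\mu''}^*\big((s_{\mu'}^*s_\alpha)\,d\,(s_\beta^*s_{\nu'})\big)s_{\nu''}
\in D_F .
\]
So $R^*xR$ is a matrix over $D_F$. Since $x=R(R^*xR)R^*$, we obtain
\[
\|x\|\le\|R^*xR\|=\|\psi(R)^*\psi(x)\psi(R)\|\le\|\psi(x)\|\le\|x\| ,
\]
which proves the claim.

Finally, the contraction $\Phi(y)=\int_{\mathbf{T}}\gamma_z(y)\,dz$ fixes
$s_\alpha ds_\beta^*$ if $|\alpha|=|\beta|$ and annihilates it otherwise.
By Lemma \ref{span} (b) and the claim, $\psi$ is isometric on the range of
$\Phi$. If $y\in\ker\psi$ then $\Phi(y^*y)\in\ker\psi$ by invariance, so
$\Phi(y^*y)=0$. As the integrand is positive and continuous, $y=0$.
\end{proof}

\begin{thm} \label{giut}
Let $(E,\pi,\mathcal{C})$ be a weakly left-resolving labelled space, and
let $\{s_a,p_A\}$ be the universal covariant family, or any other covariant
family with a gauge action $\gamma$. Let $\psi$ be a homomorphism from
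$C^*(s,p)$ to a $C^*$-algebra such that $\psi(p_A)\neq\psi(p_B)$ whenever
$B\subsetneq A$. If the image of $\psi$ carries an action $\gamma'$ of
$\mathbf{T}$ with $\gamma'_z\circ\psi=\psi\circ\gamma_z$ for all $z$, then
$\psi$ is injective.
\end{thm}

\begin{proof}
The kernel of $\psi$ is $\gamma$-invariant. Suppose that it contains
$eg_F$, where $e=p_A-p_B$ is a difference. By Theorem \ref{criterion} we
need only show that $eg_F=0$.

For $a\notin F$ we have $s_a^*es_a=s_a^*eg_Fs_a\in\ker\psi$, so
$r(A,a)=r(B,a)$ by (\ref{compress}). Thus $L_{A,B}\subseteq F$. If
$B\subseteq B'\subseteq A'\subseteq A$ and $L_{A',B'}=\emptyset$, then
$e'=p_{A'}-p_{B'}$ satisfies $e'\le e$ and $e's_a=0$ for all $a$. Hence
$e'=e'eg_F\in\ker\psi$, and so $A'=B'$. Therefore $(A,B)$ is regular, and
(iv$'$) gives $eg_F=eg_{L_{A,B}}g_F=0$.
\end{proof}

\section{Applications} \label{App}

\subsection{The Original Relations}

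The next result gives an exact replacement for \cite[Theorem 5.3]{bp}, with
no restriction on the labelled space and no change to the algebra. Case (a)
is the original statement for normal spaces, and contains
\cite[Theorem 2.7]{bpw}.

\begin{cor} \label{original}
Let $\{S_a,P_A\}$ be a representation of $(E,\pi,\mathcal{C})$ with a gauge
action, and $\pi_{S,P}$ the induced homomorphism on
$C^*(E,\pi,\mathcal{C})$. Then $\pi_{S,P}$ is faithful if and only if it
annihilates no nonzero projection $(p_A-p_B)g_F$ with $B\subseteq A$ and
$F$ finite. In particular it is faithful if either
\begin{itemize}
\item[(a)] the space is normal and $P_A\neq0$ for $A\neq\emptyset$, or
\item[(b)] the space is set-finite and $P_A\neq P_B$ for $B\subsetneq A$.
\end{itemize}
\end{cor}

\begin{proof}
The first assertion is a case of Theorem \ref{criterion}. In (a) we have
$P_A-P_B=P_{A\setminus B}\neq0$ for $B\subsetneq A$, so in both cases
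Theorem \ref{giut} applies once we know that (iv) implies (iv$'$). Let
$(A,B)$ be regular with $A\neq B$, and let $e=p_A-p_B$. Put
$K=A\setminus B$ in case (a) and $K=A$ in case (b). Then $e\le p_K$, and
$L^1_K$ is finite and contains the nonempty set $L_{A,B}$. Multiplying (iv)
for $K$ by $e$ gives $e=\sum_{a\in L^1_K}es_as_a^*$. The terms with
$a\notin L_{A,B}$ vanish, leaving (iv$'$).
\end{proof}

\subsection{The Amended Relations}

For normal spaces we recover the uniqueness theorem of
\cite[Corollary 3.10]{bcp}.

\begin{cor}
Let $(E,\pi,\mathcal{C})$ be normal, and let $\{S_a,P_A\}$ be a covariant
family with a gauge action such that $P_A\neq0$ for $A\neq\emptyset$. Then
the canonical map $\mathcal{O}(E,\pi,\mathcal{C})\to C^*(S,P)$ is an
isomorphism.
\end{cor}

\begin{proof}
Apply Theorem \ref{giut}, noting that $P_A-P_B=P_{A\setminus B}$ for
$B\subseteq A$.
\end{proof}

\begin{rmk} \label{cp}
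Theorem \ref{giut} also covers the algebras of \cite[Appendix A]{bcp},
which are realised there as Cuntz--Pimsner algebras over
$\overline{\operatorname{span}}\{\chi_A:A\in\mathcal{C}\}$. The module is a
direct sum over $\mathcal{A}$, and the left action
$\varphi(\chi_{A\setminus B})$ multiplies the summand indexed by $a$ by
$\chi_{r(A,a)\setminus r(B,a)}$. If $(A,B)$ is regular then this operator
is compact. Moreover the ideal $\chi_{A\setminus B}\ker\varphi$ is zero,
since otherwise it would contain some $\chi_{A'\setminus B'}$ with
$B\subseteq B'\subsetneq A'\subseteq A$, forcing $L_{A',B'}=\emptyset$. So
$\chi_{A\setminus B}$ lies in Katsura's ideal, and Cuntz--Pimsner
covariance for this element is (iv$'$). This remark serves only to compare
definitions; none of the proofs above depends on it.
\end{rmk}

\end{document}
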